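\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\newtheorem{cor}[thm]{\normalfont\scshape Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
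\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Ext operators for wreath Macdonald polynomials via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Albion Ferlinc and Wen that the matrix elements of the wreath Ext operator are Nekrasov factors.
The proof works directly from the definition of the wreath Macdonald polynomials and is valid for all $r\ge 1$, so it also gives the case $r=2$ of the modular $(q,t)$-Nekrasov--Okounkov formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ext operators}
Fix an integer $r\ge1$.
The \textit{Nekrasov factor} of two partitions $\lambda$ and $\mu$ is the polynomial
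\begin{equation}\label{NF}
N_{\lambda,\mu}(u)\coloneqq
\prod_{\substack{\square\in\lambda\\ h_{\mu,\lambda}(\square)\equiv 0\bmod r}}
\left(1-uq^{-a_\mu(\square)}t^{l_\lambda(\square)+1}\right)
\prod_{\substack{\square\in\mu\\ h_{\lambda,\mu}(\square)\equiv 0\bmod r}}
\left(1-uq^{a_\lambda(\square)+1}t^{-l_\mu(\square)}\right).
\end{equation}
It records the $\ZZ/r\ZZ$-invariant torus weights, at a pair of fixed points, of the Ext bundle on a product of two Hilbert schemes of the plane \cite{CO}.
For $r=1$, Carlsson, Nekrasov and Okounkov \cite{CNO} showed that these products are the matrix elements of a vertex operator between modified Macdonald polynomials.
They reduced this statement to the Cherednik--Macdonald--Mehta identity.

\subsection{Wreath Macdonald polynomials}
For general $r$, the relevant basis consists of Haiman's wreath Macdonald polynomials $H_\lambda$ \cite{Haiman}.
Albion Ferlinc and Wen \cite[Theorem~1.1]{AW} proved the following theorem for $r\ge3$ and predicted it for $r=2$.
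We use their notation, which is recalled in Sections~\ref{Partitions} and~\ref{WMT}.

\begin{thm}\label{MainThm}
Let $r\ge1$ and
\[
\sW(u)\coloneqq\Omega\left[\frac{(1-u^{-1})X^{(0)}}{(1-q\sigma^{-1})(t\sigma-1)}\right]\TT\left[(1-uqt)X^{(0)}\right].
\]
If $\core(\lambda)=\core(\mu)$, then
\[
\left\langle H_\mu^\dagger,\sW(u)H_\lambda\right\rangle_{q,t}'=u^{-|\quot(\mu)|}N_{\lambda,\mu}(u).
\]
\end{thm}

The only earlier proof we know for $r>1$ is that of \cite{AW}.
It is a short deduction from two wreath Tesler identities of Romero and Wen \cite{RW}, which generalize an identity of Garsia, Haiman and Tesler \cite{GHT}.
The difficulty lies in these identities.
Their proof uses the eigenoperators of \cite{Wen,OSW}, and through them the quantum toroidal algebra, its Miki automorphism and its shuffle presentation.
This is also the source of the restriction $r\ge3$.

The proof given here needs no Tesler identity, no eigenoperator and no geometry.
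In fact it assumes no theorem about Macdonald polynomials, ordinary or wreath.
Its inputs are linear algebra, the core-quotient bijection and textbook properties of Schur functions.
The idea is to study the matrix $\sN(u)=(N_{\lambda,\mu}(u))$ first and to extract the $H_\lambda$ from it.
There are three steps.
\begin{enumerate}
\item The coefficient of $u^k$ in $N_{\lambda,\mu}(u)$ is a symmetric function of degree at most $k$ in the colored boxes of $\lambda$.
This constrains $\sN(u)$ at $u=0$, and a reflection $u\mapsto u^{-1}$ constrains it at $u=\infty$.
Comparing the two constraints on the determinant shows that interpolation polynomials exist.
\item The same comparison, made block by block, gives the Gauss decomposition of $\sN(u)$ in terms of the values of the interpolation polynomials.
\item The top-degree parts of the interpolation polynomials are multiples of the $H_\lambda^\dagger$, and the triangular factors of $\sN(u)$ come from the two halves of $\sW(u)$.
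\end{enumerate}
Along the way we reprove the existence of the $H_\lambda$ \cite{BF,Wen} and their norm formula \cite{OS}.

Several ingredients have precedents.
For $r=1$, interpolation polynomials, their extra vanishing and the identification of their top-degree parts are due to Knop, Sahi and Okounkov \cite{Knop,KS,Sahi,Okounkov}.
The relation between their values and Pieri coefficients appears in \cite{KS,Lassalle,Okounkov}, and our proof of Proposition~\ref{Pieri} adapts the Knop--Sahi argument of multiplying and taking top-degree terms.
Wreath interpolation polynomials were introduced in \cite{RW} as an application of the Tesler identity.
Lemma~\ref{Kernel} is a form of the observation, used in \cite{AW}, that a Nekrasov factor is a pairing of two delta functions.
What we believe to be new is the derivation of all this from $\sN(u)$, and especially steps (1) and (2).

\subsection{Nekrasov--Okounkov formulas}
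Write $(a;x,y,z)_\infty=\prod_{i,j,k\ge0}(1-ax^iy^jz^k)$, and let $(a,b;x,y,z)_\infty$ be the product of two such symbols.
The trace of $\sW(u)$ gives the following identity, conjectured by Walsh and Warnaar \cite[Conjecture~8.1]{WW}.

\begin{thm}\label{WWThm}
For every $r\ge1$ and every $r$-core $\alpha$,
\begin{multline}\label{WW1}
\sum_{\core(\lambda)=\alpha}T^{|\quot(\lambda)|}
\prod_{\substack{\square\in\lambda\\ h_\lambda(\square)\equiv 0\bmod r}}
\frac{(1-uq^{a_\lambda(\square)+1}t^{l_\lambda(\square)})(1-u^{-1}q^{a_\lambda(\square)}t^{l_\lambda(\square)+1})}
{(1-q^{a_\lambda(\square)+1}t^{l_\lambda(\square)})(1-q^{a_\lambda(\square)}t^{l_\lambda(\square)+1})}\\
=\frac{1}{(T;T)_\infty^r}\prod_{i=1}^r
\frac{(uq^it^{r-i}T,u^{-1}q^{r-i}t^iT;q^r,t^r,T)_\infty}{(q^it^{r-i}T,q^{r-i}t^iT;q^r,t^r,T)_\infty}.
\end{multline}
\end{thm}

The case $r=1$ is due to Rains and Warnaar \cite{RainsWar} and to Carlsson and Rodriguez Villegas \cite{CRV}.
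The case $r\ge3$ is \cite[Theorem~1.2]{AW}, where $r=2$ was left open.
The trace argument is that of \cite{CRV,AW}, and we include it for completeness.

\subsection{Outline of the paper}
Section~\ref{Partitions} proves the properties of Nekrasov factors that we need, and Section~\ref{WMT} sets up multi-symmetric functions.
Section~\ref{Interp} constructs the interpolation polynomials and factors $\sN(u)$.
Section~\ref{ExtOp} identifies the factors and deduces the two theorems.

\section{Partitions}\label{Partitions}

\subsection{Basic notation}
The boxes of a partition $\lambda$ are the pairs $(a,b)\in\ZZ_{\ge0}^2$ with $a<\lambda_{b+1}$.
We write ${}^t\lambda$ for the transpose, $\ell(\lambda)$ for the length and $\le$ for dominance order on partitions of equal size.
For any $\square=(a,b)\in\ZZ_{\ge0}^2$, put
\[
a_\lambda(\square)=\lambda_{b+1}-a-1,\qquad
l_\lambda(\square)={}^t\lambda_{a+1}-b-1,\qquad
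h_{\lambda,\mu}(\square)=a_\lambda(\square)+l_\mu(\square)+1,
\]
and $h_\lambda=h_{\lambda,\lambda}$.
The box $(a,b)$ and the monomial $\chi_\square=q^at^b$ both have \textit{color} $b-a\in\ZZ/r\ZZ$.

\subsection{Core-quotient decomposition}\label{CoreQuot}
Let $m\ge\ell(\lambda)$.
For $1\le j\le m$, give row $j$ of $\lambda$ the color of $q^{\lambda_j}t^{j-1}$, and set
\[
d_j(\lambda)\coloneqq\left\lfloor(\lambda_j+m-j)/r\right\rfloor.
\]
Suppose that $m_i$ rows have color $i$.
The numbers $d_j(\lambda)$ of these rows strictly decrease, so they equal $\lambda^{(i)}_k+m_i-k$, $1\le k\le m_i$, for a partition $\lambda^{(i)}$.
The \textit{$r$-quotient} $\quot(\lambda)=(\lambda^{(0)},\dots,\lambda^{(r-1)})$ does not depend on $m$.
This labeling agrees with \cite{AW}, where the integers $j-1-\lambda_j$ are the positions of the white beads in the Maya diagram.
We call $w(\lambda)\coloneqq|\quot(\lambda)|$ the \textit{weight} of $\lambda$.

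Removing ribbons of length $r$ from $\lambda$ for as long as possible leaves the \textit{$r$-core} $\core(\lambda)$.
We use the following standard facts \cite[I.1, Example~8]{Mac}.
\begin{itemize}
\item The number of ribbons removed is $w(\lambda)$, and each has one box of every color.
No hook length of an $r$-core is divisible by $r$.
\item Two partitions of length at most $m$ have the same core if and only if they have the same numbers $m_i$.
\item The map $\quot$ is a bijection from the partitions with a given core $\alpha$ to all $r$-tuples of partitions.
For $m\ge\ell(\alpha)$, those of length at most $m$ correspond to the tuples with $\ell(\lambda^{(i)})\le m_i$ for all $i$.
\end{itemize}
From now on $\alpha$ is an arbitrary $r$-core, $\PP$ is the set of partitions with core $\alpha$, and $\PP_{\le n}$ is its subset of partitions of weight at most $n$.

\subsection{Characters}
Let $\KK=\CC(q,t)$.
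For a Laurent polynomial $S$ in $q$ and $t$, let $S^{(i)}$ be the sum of its terms of color $i$.
A bar denotes the automorphism $(q,t)\mapsto(q^{-1},t^{-1})$ of $\KK$.
It acts on matrices and polynomials over $\KK$ through their coefficients.
Thus $\ov N_{\lambda,\mu}(v)$ is obtained by first barring the coefficients of $N_{\lambda,\mu}(u)$ and then setting $u=v$.
Put
\[
M\coloneqq(1-q)(1-t)=qt\ov M,\qquad B_\lambda\coloneqq\sum_{\square\in\lambda}\chi_\square.
\]
Summing along rows gives, for $m\ge\ell(\lambda)$,
\begin{equation}\label{Rows}
MB_\lambda=1-t^m-(1-t)\sum_{j=1}^mq^{\lambda_j}t^{j-1}.
\end{equation}

\subsection{Nekrasov factors}
Define
\[
E_{\lambda,\mu}\coloneqq qtB_\lambda+\ov B_\mu-MB_\lambda\ov B_\mu,
\qquad\text{so that}\qquad E_{\mu,\lambda}=qt\ov E_{\lambda,\mu}.
\]
The next lemma is well known; compare \cite[Lemma~6]{CO}.

\begin{lem}\label{NekChar}
$E_{\lambda,\mu}$ is a sum of monomials, and $N_{\lambda,\mu}(u)=\prod(1-u\chi)$, where $\chi$ runs with multiplicity over the monomials of $E^{(0)}_{\lambda,\mu}$.
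\end{lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{Hooks}
E_{\lambda,\mu}=\sum_{\square\in\lambda}q^{-a_\mu(\square)}t^{l_\lambda(\square)+1}+\sum_{\square\in\mu}q^{a_\lambda(\square)+1}t^{-l_\mu(\square)},
\end{equation}
since the summands have colors $h_{\mu,\lambda}(\square)$ and $-h_{\lambda,\mu}(\square)$.
By \eqref{Rows}, $1-\ov M\,\ov B_\mu=(1-t^{-1})\sum_{b\ge0}q^{-\mu_{b+1}}t^{-b}$ as a series in $t^{-1}$.
Summing $B_\lambda$ along columns, we get
\[
E_{\lambda,\mu}=\ov B_\mu+qtB_\lambda(1-\ov M\,\ov B_\mu)
=\ov B_\mu+\sum_{a=0}^{\lambda_1-1}\sum_{b\ge0}q^{a+1-\mu_{b+1}}\left(t^{{}^t\lambda_{a+1}-b}-t^{-b}\right).
\]
The terms with a positive power of $t$ form the first sum in \eqref{Hooks}.
The relation $E_{\lambda,\mu}=qt\ov E_{\mu,\lambda}$ then shows that the remaining terms form the second.
\end{proof}

For $r=1$, part (c) below is the usual reflection property; see for example \cite[Appendix~A]{BCS}.

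\begin{lem}\label{NekProps}
The following hold for $\lambda,\mu\in\PP$.
\begin{enumerate}[\upshape(a)]
\item $N_{\mu,\lambda}(u)=\ov N_{\lambda,\mu}(uqt)$.
\item $N_{\lambda,\lambda}(1)\ne0$, and $N_{\lambda,\mu}(1)=0$ unless $\mu\subset\lambda$.
\item $N_{\lambda,\mu}(u)=\kappa_\lambda\kappa'_\mu\,u^{w(\lambda)+w(\mu)}\,\ov N_{\lambda,\mu}(u^{-1})$, where $\kappa_\lambda\in\KK^\times$ depends only on $\lambda$ and $\kappa'_\mu\in\KK^\times$ only on $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $E_{\mu,\lambda}=qt\ov E_{\lambda,\mu}$, because $qt$ has color $0$.

The first claim of (b) is clear from \eqref{NF}.
If $\mu\not\subset\lambda$, take the largest $b$ with $\mu_{b+1}>\lambda_{b+1}$.
The box $(\lambda_{b+1},b)\in\mu$ has $a_\lambda=-1$ and $l_\mu=0$, so it contributes the factor $1-u$.

For (c), put $B_{\lambda/\alpha}=B_\lambda-B_\alpha$.
It has $w(\lambda)$ monomials of each color.
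Hence every color component of $(1-q)B_{\lambda/\alpha}$ vanishes at $q=t=1$, and the same is true of $(1-t)\ov B_{\mu/\alpha}$.
Since $\alpha$ is a core, $E^{(0)}_{\alpha,\alpha}=0$ by \eqref{Hooks}.
Therefore
\[
E^{(0)}_{\lambda,\alpha}=\left(qtB_{\lambda/\alpha}-MB_{\lambda/\alpha}\ov B_\alpha\right)^{(0)},\qquad
E^{(0)}_{\lambda,\mu}-E^{(0)}_{\lambda,\alpha}-E^{(0)}_{\alpha,\mu}=-\left(MB_{\lambda/\alpha}\ov B_{\mu/\alpha}\right)^{(0)}.
\]
At $q=t=1$ the first expression equals $w(\lambda)$, and by symmetry $E^{(0)}_{\alpha,\mu}$ equals $w(\mu)$.
The second expression vanishes there together with its first derivatives.
For a sum of monomials, the value at $q=t=1$ is their number, and the first derivatives are the exponents of their product.
So $E^{(0)}_{\lambda,\mu}$ has $w(\lambda)+w(\mu)$ monomials, with the same product as those of $E^{(0)}_{\lambda,\alpha}+E^{(0)}_{\alpha,\mu}$.
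Now apply $1-u\chi=-u\chi(1-u^{-1}\ov\chi)$ to each factor.
\end{proof}

\section{Wreath Macdonald theory}\label{WMT}

\subsection{Multi-symmetric functions}
Let $R=\Lambda_{q,t}^{\otimes r}$ be the polynomial ring over $\KK$ in the power sums $p_k[X^{(i)}]$, where $k\ge1$ and $i\in\ZZ/r\ZZ$.
It has the basis $s_{\vec\lambda}=\prod_is_{\lambda^{(i)}}[X^{(i)}]$.
So the subspace $R_{\le n}$ of elements of degree at most $n$ has dimension $|\PP_{\le n}|$.

\subsubsection{Plethysm}
Inside plethystic brackets, $p_k$ is additive and raises $q$, $t$ and all other variables to the $k$th power.
Let $\sigma X^{(i)}=X^{(i+1)}$ and $\iota X^{(i)}=X^{(-i)}$, viewed as $r\times r$ matrices.
For a matrix $A$, the function $f[AX^\bullet]$ is obtained from $f$ by replacing each $X^{(i)}$ with $AX^{(i)}$.
Since $(1-s\sigma^{\pm1})^{-1}=(1-s^r)^{-1}\sum_{j=0}^{r-1}s^j\sigma^{\pm j}$, we may define
\[
Y^{(i)}\coloneqq\frac{X^{(i)}}{(1-q\sigma^{-1})(t\sigma-1)},
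\qquad\text{so that}\qquad
X^{(i)}=qY^{(i-1)}+tY^{(i+1)}-(1+qt)Y^{(i)}.
\]
The $p_k[Y^{(i)}]$ also generate $R$ freely.

The series $\Omega[X]=\sum_nh_n[X]=\exp(\sum_kp_k[X]/k)$ acts by multiplication, with values in the completion by degree.
The operator $\TT[cX^{(0)}]$ is the substitution $X^{(0)}\mapsto X^{(0)}+c$.
In this notation,
\[
\sW(u)=\Omega\big[(1-u^{-1})Y^{(0)}\big]\,\TT\big[(1-uqt)X^{(0)}\big].
\]
Finally, $f^\dagger\coloneqq\ov f[-\iota X^\bullet]$ defines a ring involution of $R$.

\subsubsection{Pairing}
The Hall pairing $\langle-,-\rangle$ makes the $s_{\vec\lambda}$ orthonormal.
Under it, plethysm by $A$ is adjoint to plethysm by the transpose $A^\top$, and $\Omega[cX^{(0)}]$ is adjoint to $\TT[cX^{(0)}]$.
Set
\[
\langle f,g\rangle'_{q,t}\coloneqq\left\langle f[\iota X^\bullet],g\big[(1-q\sigma^{-1})(t\sigma-1)X^\bullet\big]\right\rangle.
\]
This form is symmetric because $\iota\sigma\iota=\sigma^{-1}=\sigma^\top$.
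The plethysm applied to $g$ sends $Y^{(i)}$ to $X^{(i)}$.
Hence
\begin{equation}\label{Adjoint}
\big\langle f,\Omega[cY^{(0)}]g\big\rangle'_{q,t}=\big\langle\TT[cX^{(0)}]f,g\big\rangle'_{q,t},
\end{equation}
and the bases $s_{\vec\lambda}[\iota X^\bullet]$ and $s_{\vec\lambda}[Y^\bullet]$ are dual.
By the Cauchy identity, two bases $(f_a)$ and $(f'_a)$ of the degree $n$ part of $R$ are therefore dual if and only if
\begin{equation}\label{Cauchy}
\sum_af_a\otimes f'_a=h_n\Big[\sum_iX_1^{(-i)}Y_2^{(i)}\Big].
\end{equation}
The subscripts $1$ and $2$ refer to the factors of $R\otimes R$.

\subsubsection{Evaluation}
For a Laurent polynomial $S\in\ZZ[q^{\pm1},t^{\pm1}]$, let $f\{S\}\in\KK$ be the result of the substitution
\[
Y^{(i)}\mapsto-S^{(-i)},\qquad\text{or equivalently}\qquad X^{(i)}\mapsto(MS)^{(-i)}.
\]
We regard $f\in R$ as a function on partitions by setting $f(\lambda)\coloneqq f\{B_\lambda\}$.
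Then
\begin{equation}\label{DaggerEval}
\ov{f^\dagger(\mu)}=f\big\{-\ov B_\mu/qt\big\},
\end{equation}
because both sides are $\KK$-algebra maps sending $X^{(i)}$ to $-(\ov M\,\ov B_\mu)^{(-i)}$.

\begin{lem}\label{Kernel}
The coefficient of $u^n$ in $N_{\lambda,\mu}(u)$ is obtained from
\[
K_n\coloneqq(qt)^nh_n\Big[Y_1^{(0)}-Y_2^{(0)}+\sum_iX_1^{(-i)}Y_2^{(i)}\Big]\in R_{\le n}\otimes R_{\le n}
\]
by evaluating the first factor at $B_\lambda$ and the second at $-\ov B_\mu/qt$.
In particular, for fixed $\mu$ it equals $f(\lambda)$ for some $f\in R_{\le n}$ independent of $\lambda$.
\end{lem}

\begin{proof}
The evaluation gives $h_n[-E^{(0)}_{\lambda,\mu}]$, which is the required coefficient by Lemma~\ref{NekChar}.
\end{proof}

\subsection{Wreath Macdonald polynomials}
We take Haiman's definition in the form used in \cite{AW}.

\begin{defn}\label{HDef}
For $\lambda\in\PP$, the polynomial $H_\lambda\in R$ is characterized by the following conditions:
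\begin{enumerate}[(i)]
\item $H_\lambda[(1-q\sigma^{-1})X^\bullet]$ is a linear combination of the $s_{\quot(\nu)}$ with $\nu\in\PP$ and $\nu\ge\lambda$;
\item $H_\lambda[(1-t^{-1}\sigma^{-1})X^\bullet]$ is a linear combination of the $s_{\quot(\nu)}$ with $\nu\in\PP$ and $\nu\le\lambda$;
\item $H_\lambda[1]=1$, that is, $H_\lambda$ has value $1$ when $X^{(0)}=1$ and the other alphabets are $0$.
\end{enumerate}
\end{defn}

Existence and uniqueness will be proved in Proposition~\ref{Identify}.

\section{Interpolation}\label{Interp}

We work with matrices indexed by $\PP\times\PP$, cut into finite blocks by weight.
The block $\mathsf A_{ij}$ of $\mathsf A$ has rows of weight $i$ and columns of weight $j$.
\textit{Triangular} always means block triangular, and \textit{unitriangular} means in addition that the diagonal blocks are identity matrices.
We only multiply by lower triangular matrices on the left and by upper triangular matrices on the right.
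Such products involve finite sums and commute with truncation to $\PP_{\le n}$.
Put
\[
\sN(u)\coloneqq\big(N_{\lambda,\mu}(u)\big)_{\lambda,\mu},\qquad
z^D\coloneqq\operatorname{diag}\big(z^{w(\lambda)}\big),\qquad
\Delta\coloneqq\operatorname{diag}(\Delta_\lambda),\quad\text{where }\Delta_\lambda\coloneqq N_{\lambda,\lambda}(1).
\]
By Lemma~\ref{NekProps}(b), $\sN(1)$ is lower triangular with the same diagonal blocks as $\Delta$.
In particular, every truncation of $\sN(u)$ has nonzero determinant.

\subsection{Interpolation polynomials}

\begin{prop}\label{Unisolvent}
The map $R_{\le n}\to\KK^{\PP_{\le n}}$, $f\mapsto(f(\lambda))_\lambda$, is bijective.
\end{prop}

\begin{proof}
Let $\delta(u)\ne0$ be the determinant of the truncation of $\sN(u)$ to $\PP_{\le n}$, and let $s=\sum_{\lambda\in\PP_{\le n}}w(\lambda)$.
By Lemma~\ref{NekProps}(c), $\delta(u)$ is a constant multiple of $u^{2s}\ov\delta(u^{-1})$.
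Its order at $u=0$ thus satisfies $\ord\delta+\deg\delta=2s$, so $\ord\delta\le s$.

Let $U_k\subset\KK^{\PP_{\le n}}$ be the image of $R_{\le k}$.
By Lemma~\ref{Kernel}, the coefficient of $u^k$ in each column of the truncation lies in $U_k$.
Write the columns in a basis adapted to the flag $U_0\subset\dots\subset U_n$.
The row of a basis vector outside $U_k$ is then divisible by $u^{k+1}$.
Since $\dim U_k\le|\PP_{\le k}|$,
\[
\ord\delta\ge\sum_{k=0}^n\codim U_k\ge\codim U_n+\sum_{k=0}^{n-1}\big(|\PP_{\le n}|-|\PP_{\le k}|\big)=\codim U_n+s.
\]
So $\codim U_n=0$, and the map is a surjection between spaces of equal dimension.
\end{proof}

\begin{defn}
For $\mu\in\PP$, let $G_\mu$ be the element of $R_{\le w(\mu)}$ with $G_\mu(\lambda)=\delta_{\lambda,\mu}$ for all $\lambda\in\PP_{\le w(\mu)}$.
Let $g_\mu$ be its homogeneous part of degree $w(\mu)$.
Set
\[
\Gamma\coloneqq\big(G_\mu(\lambda)\big)_{\lambda,\mu},\qquad
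\Gamma(z)\coloneqq z^D\Gamma z^{-D},\qquad
\ov\Gamma(z)\coloneqq z^D\ov\Gamma z^{-D}.
\]
\end{defn}

The matrix $\Gamma$ is lower unitriangular.
Hence the $G_\mu$ with $\mu\in\PP_{\le n}$ form a basis of $R_{\le n}$, and the $g_\mu$ form a basis of $R$.
Also, $\Gamma(z)$ and its inverse are polynomial in $z$ and equal the identity at $z=0$.
Note that $G_\alpha=1$.

\subsection{Gauss decomposition}
The next statement is the core of the proof.

\begin{thm}\label{Gauss}
We have
\begin{equation}\label{LDU}
\sN(u)=\Gamma\,\Gamma(uqt)^{-1}\cdot u^D\Delta\cdot\big(\ov\Gamma\,\ov\Gamma(u)^{-1}\big)^\top,
\end{equation}
and $\Delta=(qt)^D\ov\Delta$.
\end{thm}

\begin{proof}
\textit{Step 1: bounds at $0$ and $\infty$.}
For $f\in R_{\le k}$, the matrix $\Gamma^{-1}$ sends the column $(f(\lambda))_\lambda$ to the coordinates of $f$ in the basis $(G_\nu)$.
These vanish for $w(\nu)>k$.
By Lemma~\ref{Kernel}, it follows that
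\begin{equation}\label{AtZero}
u^{-D}\Gamma^{-1}\sN(u)\quad\text{is polynomial in }u.
\end{equation}
Lemma~\ref{NekProps}(c) reads $\sN(u)=\kappa u^D\ov\sN(u^{-1})u^D\kappa'$, with $\kappa$ and $\kappa'$ diagonal.
Put $\Theta=\kappa\ov\Gamma\kappa^{-1}$ and $\Theta(u)=u^D\Theta u^{-D}$.
Barring \eqref{AtZero} and inverting $u$, we find that
\begin{equation}\label{AtInfty}
\Theta(u)^{-1}\sN(u)u^{-D}=\kappa\,u^D\ov\Gamma^{-1}\ov\sN(u^{-1})\,\kappa'\quad\text{is polynomial in }u^{-1}.
\end{equation}

Now remove the two lower unitriangular factors from $\sN(u)$ in either order:
\[
\sP\coloneqq\Theta(u)^{-1}\Gamma^{-1}\sN(u),\qquad
\sQ\coloneqq\Gamma^{-1}\Theta(u)^{-1}\sN(u).
\]
Then $\sP=\sC\sQ$, where $\sC\coloneqq\Theta(u)^{-1}\Gamma^{-1}\Theta(u)\Gamma$ is lower unitriangular.
The powers $u^e$ that occur in these matrices satisfy
\begin{equation}\label{Ranges}
e\ge i\ \text{ in }\sP_{ij},\qquad
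e\le j\ \text{ in }\sQ_{ij},\qquad
0<e<i-j\ \text{ in }\sC_{ij}\text{ for }i>j.
\end{equation}
The first bound follows from \eqref{AtZero}, because $u^{-D}\sP=\Theta^{-1}u^{-D}\Gamma^{-1}\sN(u)$.
The second follows from \eqref{AtInfty}.
For the third, $\sC$ is polynomial in $u$ with constant term $1$, while $u^{-D}\sC u^D=\Theta^{-1}\Gamma(u^{-1})^{-1}\Theta\,\Gamma(u^{-1})$ is polynomial in $u^{-1}$ with constant term $1$.

\smallskip
\textit{Step 2: $\sP$ is upper triangular.}
We show by induction on $j$ that $\sP_{ij}=\sQ_{ij}=\sC_{ij}=0$ for all $i>j$.
By the induction hypothesis,
\[
\sP_{ij}=\sum_{k=j}^i\sC_{ik}\sQ_{kj}\qquad(i\ge j).
\]
For $i=j$, this and \eqref{Ranges} give $\sP_{jj}=\sQ_{jj}=u^j\sZ_j$ with $\sZ_j$ independent of $u$.
The truncation of $\sP$ to $\PP_{\le j}$ is upper triangular and has the same determinant as that of $\sN(u)$.
So $\sZ_j$ is invertible.
Now let $i>j$.
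By a second induction, on $i$, we may assume that $\sQ_{kj}=0$ for $j<k<i$.
Then
\[
\sP_{ij}=u^j\sC_{ij}\sZ_j+\sQ_{ij}.
\]
By \eqref{Ranges}, the exponents of $u$ in these three terms lie in the disjoint ranges $e\ge i$, $j<e<i$ and $e\le j$.
All three terms therefore vanish, which completes both inductions.

\smallskip
\textit{Step 3: the factors.}
We have shown that
\[
\sN(u)=\sL(u)\,u^D\sZ\,\sU(u),\qquad\sL(u)\coloneqq\Gamma\,\Theta(u),
\]
where $\sZ$ is block diagonal, invertible and independent of $u$, and $\sU(u)$ is upper unitriangular and polynomial in $u^{\pm1}$.
A factorization into lower unitriangular, invertible block diagonal and upper unitriangular matrices is unique.
We use this three times.

First, $\sN(1)$ is lower triangular with the diagonal blocks of $\Delta$, so $\sZ=\Delta$.

Second, $\sN(1/qt)=\ov\sN(1)^\top$ is upper triangular, so $\sL(1/qt)=1$.
Thus $\Theta(1/qt)=\Gamma^{-1}$, and conjugating by $(uqt)^D$ gives $\sL(u)=\Gamma\,\Gamma(uqt)^{-1}$.

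Third, $\sN(u)=\ov\sN(uqt)^\top$ by Lemma~\ref{NekProps}(a).
Hence $\Delta=(qt)^D\ov\Delta$ and $\sU(u)^\top=\ov\sL(uqt)=\ov\Gamma\,\ov\Gamma(u)^{-1}$.
\end{proof}

\begin{cor}[Extra vanishing]\label{Extra}
For $\lambda,\mu\in\PP$, we have $G_\mu(\lambda)=0$ unless $\mu\subset\lambda$.
\end{cor}

\begin{proof}
At $u=1$, equation \eqref{LDU} becomes $\Gamma=\sN(1)\Delta^{-1}\Gamma(qt)$.
By Lemma~\ref{NekProps}(b), this says that
\[
\big(1-(qt)^{w(\lambda)-w(\mu)}\big)G_\mu(\lambda)
=\sum_{\nu\in\PP,\ \nu\subsetneq\lambda}\frac{N_{\lambda,\nu}(1)}{\Delta_\nu}(qt)^{w(\nu)-w(\mu)}G_\mu(\nu).
\]
Let $\mu\not\subset\lambda$.
If $w(\lambda)\le w(\mu)$, then $G_\mu(\lambda)=0$ by definition.
Otherwise the factor on the left is nonzero, and the right side vanishes by induction on $w(\lambda)$.
\end{proof}

\begin{cor}\label{Dual}
For $\lambda,\mu\in\PP$, we have $\big\langle g_\mu,(\Delta_\lambda g_\lambda)^\dagger\big\rangle'_{q,t}=\delta_{\lambda,\mu}$.
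\end{cor}

\begin{proof}
Expand $K_n=\sum c_{\nu,\rho}\,G_\nu\otimes G_\rho^\dagger$ over $\nu,\rho\in\PP_{\le n}$.
By Lemma~\ref{Kernel} and \eqref{DaggerEval}, the coefficient of $u^n$ in $\sN(u)$ is $\Gamma c\,\ov\Gamma^\top$.
By \eqref{LDU}, $c$ is therefore the coefficient of $u^n$ in
\[
\Gamma(uqt)^{-1}\,u^D\Delta\,\big(\ov\Gamma(u)^{-1}\big)^\top.
\]
In the $(n,n)$ block of this product, the intermediate weight $k\le n$ contributes a constant matrix times $u^{2n-k}$.
So the $(n,n)$ block of $c$ is that of $\Delta$.
The part of $K_n$ of bidegree $(n,n)$ is thus
\[
(qt)^nh_n\Big[\sum_iX_1^{(-i)}Y_2^{(i)}\Big]=\sum_{w(\lambda)=n}\Delta_\lambda\,g_\lambda\otimes g_\lambda^\dagger.
\]
Since $\Delta_\lambda=(qt)^n\ov\Delta_\lambda$, the claim follows from \eqref{Cauchy}.
\end{proof}

\subsection{Triangularity}
We next pass from extra vanishing to dominance order.

\subsubsection{Finitely many variables}\label{Finite}
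Let $\nu$ be any partition and let $m\ge\ell(\nu)$.
Take variables $x_1,\dots,x_m$, give $x_j$ the color of row $j$ of $\nu$, and let $x^{(i)}$ be the sum of the variables of color $i$.
In this subsection, \textit{symmetric} and \textit{alternating} refer to color-preserving permutations.
Let $V$ be the product of $x_j-x_{j'}$ over the pairs $j<j'$ of equal color.
By the bialternant formula, the coefficient of $s_{\quot(\nu)}[x^\bullet]$ in a symmetric polynomial $F$ equals the coefficient of $\prod_jx_j^{d_j(\nu)}$ in $VF$.
Moreover,
\begin{equation}\label{Levels}
\sum_{j=1}^md_j(\nu)=\deg V+w(\nu).
\end{equation}

Call a partition $\rho$ \textit{admissible} for $(\nu,m)$ if $\ell(\rho)\le m$ and $\core(\rho)=\core(\nu)$.
The monomials $q^{\rho_j}t^{j-1}$, $1\le j\le m$, can then be assigned to the variables so that colors match.
This gives a point $x(\rho)\in\KK^m$ with distinct coordinates, defined up to color-preserving permutations.
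Let $\pi$ be the substitution
\[
X^{(i)}\mapsto(1-t^m)^{(-i)}-x^{(-i)}+t\,x^{(-i-1)}.
\]
It maps $R_{\le n}$ to symmetric polynomials of degree at most $n$, and $(\pi f)(x(\rho))=f(\rho)$ by \eqref{Rows}.

\begin{lem}\label{FiniteLem}
A symmetric polynomial of degree at most $n$ that vanishes at $x(\rho)$ for all admissible $\rho$ with $w(\rho)\le n$ is zero.
\end{lem}

\begin{proof}
The $s_{\quot(\rho)}[x^\bullet]$ for these $\rho$ form a basis of the symmetric polynomials of degree at most $n$.
So evaluation at the points $x(\rho)$ is a map between spaces of equal dimension.
It is surjective, because the polynomials $\pi f$ already take arbitrary values there, by Proposition~\ref{Unisolvent} for the core of $\nu$.
\end{proof}

\subsubsection{Dominance}

\begin{prop}\label{Triangular}
For $\mu\in\PP$, the function $g_\mu^\dagger[(1-t^{-1}\sigma^{-1})X^\bullet]$ is a linear combination of the $s_{\quot(\nu)}$ with $\nu\in\PP$ and $\nu\le\mu$.
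\end{prop}

\begin{proof}
Let $\nu\in\PP$ satisfy $w(\nu)=w(\mu)$ and $\nu\not\le\mu$.
Choose $m\ge\ell(\mu),\ell(\nu)$, use the notation of \ref{Finite}, and put $F=\pi G_\mu$ and $d_j=d_j(\nu)$.
If we bar the function in the statement and set $X^{(i)}=x^{(i)}$, we obtain the part of $F$ of degree $w(\mu)$.
So we must show that $x_1^{d_1}\cdots x_m^{d_m}$ does not occur in $VF$.

Since $|\nu|=|\mu|$ and $\nu\not\le\mu$, there is $1\le k<m$ such that $\tau\coloneqq(\nu_{k+1},\dots,\nu_m)$ satisfies
\[
|\tau|<\mu_{k+1}+\dots+\mu_m.
\]
The variables $x_{k+1},\dots,x_m$ are colored like the $m-k$ rows of $\tau$, with all colors shifted by $k$, and $d_j(\tau)=d_{k+j}$.
The coefficient of $x_1^{d_1}\cdots x_k^{d_k}$ in $VF$ is alternating in these variables.
Write it as $V'F'$, where $V'$ is the analogue of $V$ and $F'$ is symmetric.
By \eqref{Levels} for $\nu$ and for $\tau$,
\[
\deg(V'F')\le\deg V+w(\nu)-\sum_{j\le k}d_j=\sum_{j>k}d_j=\deg V'+w(\tau).
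\]
Hence $\deg F'\le w(\tau)$.

Let $\rho$ be admissible for $(\tau,m-k)$ with $w(\rho)\le w(\tau)$, so that $|\rho|\le|\tau|$.
Consider the partitions $\lambda=(\lambda_1,\dots,\lambda_k,\rho_1,\dots,\rho_{m-k})$ with $\lambda_j\equiv\nu_j\bmod r$ for $j\le k$.
Each has as many rows of every color as $\nu$, and so lies in $\PP$.
None contains $\mu$, because $|\rho|<\mu_{k+1}+\dots+\mu_m$.
By Corollary~\ref{Extra},
\[
F\big(q^{\lambda_1},q^{\lambda_2}t,\dots,q^{\lambda_k}t^{k-1},\,t^kx(\rho)\big)=G_\mu(\lambda)=0.
\]
Letting $\lambda_1$ range over infinitely many values, then $\lambda_2$, and so on, we see that $F(x_1,\dots,x_k,t^kx(\rho))$ vanishes identically.
Since $V'(t^kx(\rho))\ne0$, it follows that $F'(t^kx(\rho))=0$.
Lemma~\ref{FiniteLem} for $(\tau,m-k)$, applied after scaling the variables by $t^k$, now gives $F'=0$.
\end{proof}

\section{Ext operator}\label{ExtOp}

\subsection{Pieri rule}
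For $\lambda\in\PP$, let $\eta_\lambda$ be the product of $-\chi_\square$ over the boxes of color $0$ in $\lambda\setminus\alpha$.
Note that $\ov\eta_\lambda=\eta_\lambda^{-1}$.

\begin{prop}\label{Pieri}
For $\nu\in\PP$ and a variable $z$,
\[
\Omega[zY^{(0)}]\,\eta_\nu g_\nu=\sum_{\lambda\in\PP}\Gamma(z)_{\lambda,\nu}\,\eta_\lambda g_\lambda.
\]
\end{prop}

\begin{proof}
Consider $f=h_n[Y^{(0)}+B_\nu^{(0)}]\,G_\nu\in R_{\le w(\nu)+n}$.
Its value at $\lambda\in\PP$ is
\[
f(\lambda)=(-1)^ne_n\big[B_\lambda^{(0)}-B_\nu^{(0)}\big]\,G_\nu(\lambda).
\]
By Corollary~\ref{Extra}, this is zero unless $\nu\subset\lambda$.
If $\nu\subset\lambda$, then $B_\lambda^{(0)}-B_\nu^{(0)}$ is a sum of $w(\lambda)-w(\nu)$ monomials.
So $f(\lambda)=0$ for $w(\lambda)<w(\nu)+n$, and $f(\lambda)=\Gamma_{\lambda,\nu}\eta_\lambda/\eta_\nu$ for $w(\lambda)=w(\nu)+n$.
Proposition~\ref{Unisolvent} gives
\[
\eta_\nu f=\sum_{w(\lambda)=w(\nu)+n}\Gamma_{\lambda,\nu}\,\eta_\lambda G_\lambda.
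\]
Take the parts of degree $w(\nu)+n$, multiply by $z^n$ and sum over $n$.
\end{proof}

\subsection{Vertex operator}

\subsubsection{The polynomials $H_\lambda$}

\begin{prop}\label{Identify}
For $\lambda\in\PP$, the conditions of Definition~\ref{HDef} have the unique solution $H_\lambda=(\Delta_\lambda\eta_\lambda g_\lambda)^\dagger$.
Moreover,
\begin{gather}
\big\langle H_\mu^\dagger,H_\lambda\big\rangle'_{q,t}=\delta_{\lambda,\mu}\Delta_\lambda,\label{Norm}\\
\TT[zX^{(0)}]H_\lambda=\sum_\nu\Gamma(z)_{\lambda,\nu}H_\nu,\qquad
\TT[-zX^{(0)}]H_\lambda^\dagger=\sum_\nu\ov\Gamma(z)_{\lambda,\nu}H_\nu^\dagger.\label{Shift}
\end{gather}
\end{prop}

\begin{proof}
Define $H_\lambda$ by the stated formula.
By Corollary~\ref{Dual}, the bases $(H_\lambda)$ and $(\eta_\lambda g_\lambda)$ are dual, which is \eqref{Norm}.
The first identity in \eqref{Shift} is then the adjoint of Proposition~\ref{Pieri}, by \eqref{Adjoint}.
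The second follows by applying $\dagger$.

We now check Definition~\ref{HDef}.
Since $H_\alpha=G_\alpha=1$, the degree $0$ part of \eqref{Shift} at $z=1$ gives $H_\lambda[1]=\Gamma_{\lambda,\alpha}=1$.
This is (iii), and (ii) is Proposition~\ref{Triangular}.
For (i), move the plethysm $t\sigma-1$ across the Hall pairing in \eqref{Norm}:
\[
\left\langle\ov H_\mu[(1-t\sigma^{-1})X^\bullet],\,H_\lambda[(1-q\sigma^{-1})X^\bullet]\right\rangle=\delta_{\lambda,\mu}\Delta_\lambda.
\]
The functions in the first slot form a basis, which is triangular by (ii).
So $s_{\quot(\nu)}$ is a combination of those with $\mu\le\nu$.
It therefore pairs to zero with $H_\lambda[(1-q\sigma^{-1})X^\bullet]$ unless $\lambda\le\nu$.
This is (i).

Finally, by counting dimensions, the solutions of (i) are spanned by the $H_\nu$ with $\nu\ge\lambda$, and those of (ii) by the $H_\nu$ with $\nu\le\lambda$.
A common solution is thus a multiple of $H_\lambda$, and (iii) fixes the multiple.
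\end{proof}

\subsubsection{The operator $\sW(u)$}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Let $\alpha$ be the common core of $\lambda$ and $\mu$.
By \eqref{Adjoint},
\[
\big\langle H_\mu^\dagger,\sW(u)H_\lambda\big\rangle'_{q,t}
=\left\langle\TT\big[(1-u^{-1})X^{(0)}\big]H_\mu^\dagger,\ \TT\big[(1-uqt)X^{(0)}\big]H_\lambda\right\rangle'_{q,t}.
\]
The operators $\TT[zX^{(0)}]$ and $\TT[-zX^{(0)}]$ are inverse to each other, so \eqref{Shift} gives
\begin{align*}
\TT\big[(1-uqt)X^{(0)}\big]H_\lambda&=\sum_\nu\big(\Gamma\,\Gamma(uqt)^{-1}\big)_{\lambda,\nu}H_\nu,\\
\TT\big[(1-u^{-1})X^{(0)}\big]H_\mu^\dagger&=\sum_\nu\big(\ov\Gamma(u^{-1})\,\ov\Gamma^{-1}\big)_{\mu,\nu}H_\nu^\dagger
=\sum_\nu u^{w(\nu)-w(\mu)}\big(\ov\Gamma\,\ov\Gamma(u)^{-1}\big)_{\mu,\nu}H_\nu^\dagger.
\end{align*}
By \eqref{Norm}, the pairing of these two sums is
\[
u^{-w(\mu)}\sum_\nu\big(\Gamma\,\Gamma(uqt)^{-1}\big)_{\lambda,\nu}\,u^{w(\nu)}\Delta_\nu\,\big(\ov\Gamma\,\ov\Gamma(u)^{-1}\big)_{\mu,\nu}.
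\]
By Theorem~\ref{Gauss}, this equals $u^{-w(\mu)}N_{\lambda,\mu}(u)$.
\end{proof}

\subsection{Nekrasov--Okounkov formulas}

\begin{proof}[Proof of Theorem~\ref{WWThm}]
We compute the graded trace of $\sW(u)$ on $R$ in two bases, as a power series in $T$ over $\KK[u^{\pm1}]$.
In the basis $(H_\lambda)_{\lambda\in\PP}$, Theorem~\ref{MainThm} and \eqref{Norm} give
\[
\sum_{\lambda\in\PP}(T/u)^{w(\lambda)}\frac{N_{\lambda,\lambda}(u)}{N_{\lambda,\lambda}(1)}.
\]
Since $N_{\lambda,\lambda}(u)$ has degree $2w(\lambda)$, exactly $w(\lambda)$ hook lengths of $\lambda$ are divisible by $r$.
So this sum becomes the left side of \eqref{WW1} under $t\mapsto t^{-1}$.

Now use the basis of monomials in the $p_k[X^{(i)}]$.
The translation affects only $X^{(0)}$, so the other alphabets in $Y^{(0)}$ do not contribute to diagonal entries.
We may therefore replace $Y^{(0)}$ by its component $cX^{(0)}$, where
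\[
c=-\frac{1+qt+\dots+(qt)^{r-1}}{(1-q^r)(1-t^r)}.
\]
The trace now factors over the generators.
On polynomials in one variable $p$, with $p^n$ given weight $y^n$, the operator $f(p)\mapsto e^{ap}f(p+b)$ has trace
\[
\sum_{n,j\ge0}y^n\binom nj\frac{(ab)^j}{j!}=\frac1{1-y}\exp\left(\frac{aby}{1-y}\right).
\]
For $p=p_k[X^{(i)}]$ we have $y=T^k$, with $ab=p_k[c(1-u^{-1})(1-uqt)]/k$ if $i=0$ and $a=b=0$ otherwise.
The full trace is thus
\[
\frac1{(T;T)^r_\infty}\,\Omega\left[\frac{T}{1-T}\,c\,(1-u^{-1})(1-uqt)\right].
\]
Under $t\mapsto t^{-1}$, the argument of $\Omega$ becomes
\[
\frac{T}{(1-q^r)(1-t^r)(1-T)}\sum_{i=1}^r\Big((1-u)q^it^{r-i}+(1-u^{-1})q^{r-i}t^i\Big),
\]
which gives the right side of \eqref{WW1}.
\end{proof}

\begin{thebibliography}{OSW}

\bibitem[AW]{AW}
S.~Albion Ferlinc and J.~J.~Wen, \textit{Ext operators for wreath Macdonald polynomials}, arXiv:2508.10772.

\bibitem[BF]{BF}
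R.~Bezrukavnikov and M.~Finkelberg, \textit{Wreath Macdonald polynomials and the categorical McKay correspondence}, with an appendix by V.~Vologodsky, Camb. J. Math. \textbf{2} (2014), 163--190.

\bibitem[BCS]{BCS}
J.-E.~Bourgine, L.~Cassia and A.~Stoyan, \textit{Generalized Macdonald functions and quantum toroidal $\mathfrak{gl}(1)$ algebra}, arXiv:2508.19704.

\bibitem[CNO]{CNO}
E.~Carlsson, N.~Nekrasov and A.~Okounkov, \textit{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. \textbf{14} (2014), 39--61.

\bibitem[CO]{CO}
E.~Carlsson and A.~Okounkov, \textit{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012), 1797--1815.

\bibitem[CRV]{CRV}
E.~Carlsson and F.~Rodriguez Villegas, \textit{Vertex operators and character varieties}, Adv. Math. \textbf{330} (2018), 38--60.

\bibitem[GHT]{GHT}
A.~M.~Garsia, M.~Haiman and G.~Tesler, \textit{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999), Art.~B42m.

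\bibitem[Hai]{Haiman}
M.~Haiman, \textit{Combinatorics, symmetric functions, and Hilbert schemes}, Current Developments in Mathematics 2002, Int. Press, 2003, 39--111.

\bibitem[Kno]{Knop}
F.~Knop, \textit{Symmetric and non-symmetric quantum Capelli polynomials}, Comment. Math. Helv. \textbf{72} (1997), 84--100.

\bibitem[KS]{KS}
F.~Knop and S.~Sahi, \textit{Difference equations and symmetric polynomials defined by their zeros}, Int. Math. Res. Not. (1996), no.~10, 473--486.

\bibitem[Las]{Lassalle}
M.~Lassalle, \textit{Coefficients binomiaux g\'en\'eralis\'es et polyn\^omes de Macdonald}, J. Funct. Anal. \textbf{158} (1998), 289--324.

\bibitem[Mac]{Mac}
I.~G.~Macdonald, \textit{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Oko]{Okounkov}
A.~Okounkov, \textit{Binomial formula for Macdonald polynomials and applications}, Math. Res. Lett. \textbf{4} (1997), 533--553.

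\bibitem[OS]{OS}
D.~Orr and M.~Shimozono, \textit{Wreath Macdonald polynomials, a survey}, arXiv:2308.12166.

\bibitem[OSW]{OSW}
D.~Orr, M.~Shimozono and J.~J.~Wen, \textit{Wreath Macdonald operators}, arXiv:2211.03851.

\bibitem[RaW]{RainsWar}
E.~M.~Rains and S.~O.~Warnaar, \textit{A Nekrasov--Okounkov formula for Macdonald polynomials}, J. Algebraic Combin. \textbf{48} (2018), 1--30.

\bibitem[RoW]{RW}
M.~Romero and J.~J.~Wen, \textit{Tesler identities for wreath Macdonald polynomials}, arXiv:2505.01732.

\bibitem[Sah]{Sahi}
S.~Sahi, \textit{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Int. Math. Res. Not. (1996), no.~10, 457--471.

\bibitem[WW]{WW}
A.~Walsh and S.~O.~Warnaar, \textit{Modular Nekrasov--Okounkov formulas}, arXiv:1902.03386.

\bibitem[Wen]{Wen}
J.~J.~Wen, \textit{Wreath Macdonald polynomials as eigenstates}, arXiv:1904.05015.

\end{thebibliography}

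\end{document}
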